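# The Limit Laws of D-finite Generating Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many combinatorial parameters have a generating function which satisfies a linear differential equation in the variable marking the size. Flajolet and Lafforgue showed that, under generic conditions, such a parameter is asymptotically Gaussian. Banderier, Marchal, and Wallner found that periodic Pólya urns escape these conditions, and asked which limit laws arise in the full class of D-finite equations. We determine all of them, for arbitrary centring constants and any nondecreasing unbounded scale. The limit laws are exactly the *holonomic* probability distributions, that is, those annihilated by a differential operator with polynomial coefficients. The possible scales are exactly $n^\delta$ with $\delta>0$ rational and $(\log n)^\delta$ with $\delta\ge 1/2$ rational. No assumption is made on the singularities of the equation or on moments. In particular, no D-finite model has Tracy–Widom or Gumbel fluctuations, an irrational critical exponent, or fluctuations of order $\sqrt{n\log n}$.

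## 1. Introduction

### 1.1. D-finite schemes

Since the work of Bender [5], a main goal of analytic combinatorics has been to read the limit law of a parameter from the equation satisfied by its generating function [12, Chapter IX]. For linear differential equations, the basic result is due to Flajolet and Lafforgue [11]. They obtain a Gaussian law from a regular singularity whose dominant exponent is simple.

Banderier, Marchal, and Wallner [4] met a natural equation for which these conditions fail: its singularities merge and its exponents are resonant. Its limit law, which also governs the corner of a triangular Young tableau, is a product of generalized gamma distributions. They asked in [4, Section 6] whether the theory extends to all D-finite equations, and which new laws would then appear. In this article we give the complete list.

**Definition 1.1.** Let $a_{n,k}\ge0$, for $n\in\mathbb N$ and $k\in\mathbb Z$, and put $f_n(x)=\sum_k a_{n,k}x^k$. Assume that $0<f_n(1)<\infty$ for large $n$, and let $\mathbb P(X_n=k)=a_{n,k}/f_n(1)$. We call $(X_n)$ a *D-finite scheme* if $y_n(s):=f_n(e^{is})$ satisfies a nontrivial recurrence

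$$\sum_{j=0}^r P_j(n,s)\,y_{n+j}(s)=0\qquad(n\ge n_0,\ -s_0<s<s_0),\tag{1.1}$$

where the $P_j$ are polynomials in $n$ with coefficients analytic at $s=0$.

This holds whenever $F(x,z)=\sum_n f_n(x)z^n$, or its exponential version, satisfies a linear differential equation in $z$ whose coefficients are polynomial in $z$ and analytic at $x=1$. No equation in $x$ is required.

**Example 1.2.** The number of cycles of a random permutation has $F=(1-z)^{-x}$, so $(n+1)y_{n+1}=(n+e^{is})y_n$. This series is D-finite in $z$ but not in $x$. It will be our running example. ∎

**Definition 1.3.** A *scale* of the scheme is a nondecreasing sequence $\sigma_n\to\infty$ such that, for some real numbers $\mu_n$, the sequence $(X_n-\mu_n)/\sigma_n$ is tight and has no constant limit point. If this sequence converges in distribution, its limit is called a *limit law* of the scheme.

### 1.2. Holonomic distributions

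**Definition 1.4.** A finite measure on $\mathbb R$, or a bounded continuous function, is *holonomic* if it is annihilated, in the sense of distributions, by a nonzero linear differential operator with polynomial coefficients.

**Remark 1.5.** Equivalently, after finitely many points are removed, it is given on each remaining interval by an analytic D-finite function. For one direction, remove the zeros of the leading coefficient. For the other, a common left multiple of the equations maps it to a distribution with finite support, and this is killed by a polynomial.

The Fourier transform exchanges differentiation and multiplication by the variable. Hence a law is holonomic if and only if its characteristic function is. Such laws also occur in Stein's method, where they admit polynomial Stein operators [1].

Here are our two main results.

**Theorem 1.6 (The limit laws).** *A nondegenerate probability distribution is a limit law of some D-finite scheme if and only if it is holonomic. Each such distribution arises from a scheme in which the $f_n$ are polynomials and $F$ is D-finite in both variables.*

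**Theorem 1.7 (The critical exponents).** *Let $\sigma_n$ be a scale of a D-finite scheme.*

1. *Either $\sigma_n\asymp n^\delta$ with $\delta>0$ rational, or $\sigma_n\asymp(\log n)^\delta$ with $\delta\ge1/2$ rational. Each of these scales occurs, with a limit law.*
2. *If there is a limit law $X$, then $\sigma_n\sim Cn^\delta$ or $\sigma_n\sim C(\log n)^\delta$ for some $C>0$.*
3. *In the logarithmic case of (2), there are $c\in\mathbb R$, an integer $q\ge0$, finitely many $c_j\in\mathbb C$, and polynomials $p_j$ such that*

$$\mathbb E\,e^{itX}=e^{ict}\,t^{-q/\delta}\sum_j p_j(t^{1/\delta})\exp(c_jt^{1/\delta})\qquad(t>0).\tag{1.2}$$

Here $\asymp$ means that the ratio stays between two positive constants.

**Remark 1.8 (On the hypotheses).** The condition $\sigma_n\to\infty$ leaves aside unscaled limits such as the Poisson law, which is not holonomic. Monotonicity excludes the interlacing of schemes with different scales. Such periodic cases are covered one residue class at a time, since (1.1) is inherited by arithmetic progressions.

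The theorems do not say that every scheme has a limit law, and this would be false. For $f_n=\sum_{k=1}^nx^k/k$, the ratio $\log X_n/\log n$ is asymptotically uniform, and there is no scale.

The earlier results closest to ours concern particular families of equations.

- For rational generating functions with several components, Goldwurm and Lonati [15] found limit densities built from confluent Vandermonde matrices.
- Critical composition schemes lead to stable, Airy, and Mittag-Leffler type laws; see Banderier, Flajolet, Schaeffer, and Soria [2], and Banderier, Kuba, and Wallner [3].
- Hwang, Chern, and Duh [16] catalogued the limit laws of Eulerian recurrences, which involve derivatives in $x$. Li [19] gave a criterion for normality of real-rooted P-recursive polynomials.
- Flajolet, Gerhold, and Salvy [10] used the restricted asymptotics of D-finite functions to disprove D-finiteness. Our theorems give a probabilistic counterpart of that method.

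When a second equation in $x$ is known, one can try to rescale it directly, as was done for Ising form factors in [7]. The recurrence (1.1) contains no derivative in $s$, so the equation of the limit law must come from elsewhere. We obtain it by trading a change of $n$ for a dilation of $s$. Most of the work comes from the fact that neither $\sigma_n$ nor $\mu_n$ is known to be regular.

### 1.3. Plan of the article

In Section 2, we derive differential equations for the squared modulus of the characteristic function, which does not depend on $\mu_n$. In Section 3, they give the possible scales. In Section 4, we split $y_n$ into oscillating modes and eliminate $\mu_n$ by a computation in a group ring. This proves that limit laws are holonomic. Section 5 contains the converse constructions, and Section 6 gives applications, including to the urns of [4].

## 2. From the recurrence to differential equations

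Throughout, $\rho_n(s)=y_n(s)/y_n(0)$ is the characteristic function of $X_n$. We write $\mathcal R$ for the ring of convergent power series in $n^{-1/p}$ and $s$ multiplied by a rational power of $n$, where $p\ge1$ is arbitrary.

### 2.1. The total weight

We use the Birkhoff–Trjitzinsky theorem [6]; see [17, 22] for modern treatments. It states that a recurrence with polynomial coefficients has, for large $n$, a basis of solutions asymptotic to linearly independent formal series

$$n!^{\kappa}e^{Q(n)}n^{\alpha}\sum_{i\ge0}\sum_{j=0}^{J}c_{ij}\,n^{-i/p}\log^jn .$$

Here $\kappa\in\mathbb Q$, $\alpha\in\mathbb C$, and $Q$ is a linear combination of $n^{1/p},n^{2/p},\dots,n$.

Divide (1.1) by the largest possible power of $s$ and let $s\to0$. This shows that the theorem applies to $f_n(1)$. Keeping the terms of largest modulus in its expansion, we get

$$f_n(1)=W_n(\log n)^q\,b_n,\qquad b_n=\sum_jc_je^{iQ_j(n)}n^{i\alpha_j}+o(1).\tag{2.1}$$

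Here $W_n>0$, the ratio $W_{n+1}/W_n$ is in $\mathcal R$, and $q\ge0$ is an integer. The sum is finite and nonempty, with $c_j\ne0$. The $Q_j$ and $\alpha_j$ are real, and the pairs $(Q_j \bmod 2\pi n,\ \alpha_j)$ are distinct. Thus $b_n$ is positive and bounded, but it may oscillate.

### 2.2. Two clocks and their phases

We measure size with the *linear clock* $\ell(n)=n$ or with the *logarithmic clock* $\ell(n)=\log n$. The letter $N$ denotes an integer tending to infinity along a sequence, which we are free to thin out. We put

$$u=\ell(n)/N,\qquad\theta=u\,\partial_u,\qquad\langle\xi,\zeta\rangle_N=\frac1N\sum_n\xi_n\,\zeta(u)\,\ell'(n).$$

A bounded array $\xi_n=\xi_{n,N}$ *converges weakly* to $\Psi$ if $\langle\xi,\zeta\rangle_N\to\int\Psi\zeta\,du$ for all $\zeta\in C_c^\infty(0,\infty)$. Every bounded array has weak limit points.

Let $I\subset(0,\infty)$ be a compact interval with $1$ in its interior. A *phase* on $I$ is a finite sum over rational $\nu\in(0,1]$, of the following form.

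- Linear clock: $\psi=\sum_\nu N^\nu\psi_\nu(u)$, with $\psi_\nu$ real-valued, analytic on $I$, and zero at $1$.
- Logarithmic clock: $\psi=\sum_\nu c_\nu(N)n^\nu+c(N)u$. The $c_\nu$ are real convergent Puiseux series in $1/N$, with $c_1$ bounded, and $c(N)$ is a real linear combination of positive rational powers of $N$.

Let $\Gamma$ be the group of phases modulo the integer multiples of $2\pi(n-N)$, respectively $2\pi n$. Its torsion subgroup is isomorphic to $\mathbb Q/\mathbb Z$.

**Lemma 2.1 (Orthogonality).** *If $\psi\neq0$ in $\Gamma$, then $e^{i\psi}$ converges weakly to $0$ on $I$. Hence, if a finite sum $\sum_{\psi\in\Gamma}e^{i\psi}w_\psi(u)$ with continuous coefficients tends to $0$ uniformly on a subinterval, all $w_\psi$ vanish there.*

*Proof.* We use the Kusmin–Landau inequality: if $d\psi/dn$ is monotone on an interval and stays at distance at least $\lambda$ from $2\pi\mathbb Z$, then $\sum e^{i\psi(n)}=O(1/\lambda)$ on that interval. If the term $\nu=1$ of $\psi$ is trivial in $\Gamma$, delete it. Let $\nu$ be the largest remaining index.

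In the linear clock, the inequality applies away from finitely many values of $u$, with $\lambda\asymp N^{\nu-1}$. The sums are therefore $o(N)$.

In the logarithmic clock, it applies on each interval $[x,2x]$ of values of $n$, with $\lambda\ge N^{-C}x^{\nu-1}$. The sums are $o(x)$, because $x\ge e^{cN}$. If no index $\nu$ remains, then $\psi=c(N)u$, and the Riemann–Lebesgue lemma applies.

For the last assertion, multiply by $e^{-i\psi}$ and take weak limits. ∎

After thinning, the numbers $e^{iQ_j(N)}$ and $N^{i\alpha_j}$ converge, and (2.1) becomes

$$b_n=\sum_{\psi\in\Gamma}e^{i\psi}w_{0,\psi}(u)+o(1).\tag{2.2}$$

The $w_{0,\psi}$ are not all zero. They are combinations of powers $u^{i\alpha}$ in the linear clock, and constants in the logarithmic clock. So $b_n^2$ converges weakly to

$$\beta(u):=\sum_\psi|w_{0,\psi}(u)|^2 .$$

This is a nonzero trigonometric polynomial in $\log u$. In the logarithmic clock it is the constant $\sum|c_j|^2$.

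### 2.3. The Newton polygon

Put $R_n(s)=b_n^2|\rho_n(s)|^2$ and

$$G_n(s)=R_n(s)\log^{2q}n=y_n(s)y_n(-s)/W_n^2.$$

By (1.1), after clearing denominators, all shifts of $y_n(s)y_n(-s)$ are combinations of $r^2$ fixed products. Hence $G_n$ satisfies a nontrivial recurrence over $\mathcal R$. With $\Theta G_n=n(G_{n+1}-G_n)$, we write it as

$$\sum_ja_j(n,s)\,\Theta^jG_n(s)=0.\tag{2.3}$$

We normalize it so that the $a_j$ are power series in $n^{-1/p}$ and $s$, and the $a_j(\infty,s)$ are not all zero.

Let $\Theta^*\xi(n)=-n(\xi(n)-\xi(n-1))$. Summation by parts gives

$$\sum_n\frac{G_n(s)}n\sum_j(\Theta^*)^j\big[a_j(n,s)\zeta(u)\big]=0 .\tag{2.4}$$

On the bracket, $(\Theta^*)^j$ acts as $(-n\partial_n)^j$ up to an error $O(1/n)$.

In the logarithmic clock, $n\ge e^{cN}$ on the support of $\zeta$, and $a_j(n,s)=a_j(\infty,s)+O(n^{-1/p})$, together with its derivatives in $\log n$. So, uniformly for small $s$,

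$$\sum_ja_j(\infty,s)(-N)^{-j}\,\big\langle R(s),u^{2q}\zeta^{(j)}\big\rangle_N=O(e^{-c'N}).\tag{2.5}$$

We therefore attach to the two clocks the operators

$$\mathcal A=\sum_ja_j(L,s)\,\theta^j,\qquad\text{respectively}\qquad\mathcal A=\sum_ja_j(\infty,s)L^{-j}(\theta+2q)^{\underline j},$$

where $L$ stands for $Nu$ and $x^{\underline j}=x(x-1)\cdots(x-j+1)$.

In both cases, expand $\mathcal A=\sum L^{-a}s^bE_{a,b}(\theta)$. The set of pairs $(a,b)\in\frac1p\mathbb N\times\mathbb N$ with $E_{a,b}\ne0$ has finitely many minimal elements for the product order. Call $\delta>0$ *critical* if $a+\delta b$ takes the same value at two of them. There are finitely many critical numbers, and they are rational.

**Proposition 2.2 (Limit equations).** *Let $\varepsilon=\varepsilon(N)\to0^+$. In the logarithmic clock, assume also that $\log\varepsilon=o(N)$. After thinning, the following holds for every $t>0$ and every weak limit point $\Psi$ of $R(\varepsilon t)$.*

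*(a) If $|\log(\varepsilon N^\delta)|\to\infty$ for every critical $\delta$, then $E(\theta)\Psi=0$ for a nonzero polynomial $E$.*

*(b) If $\varepsilon N^\delta\to c\in(0,\infty)$ for some $\delta>0$, then*

$$\sum_{j=0}^{d}p_j(ctu^\delta)\,\theta^j\Psi=0,\tag{2.6}$$

*where the polynomials $p_j$ depend only on $\mathcal A$ and $\delta$, and $p_d\neq0$.*

*In the logarithmic clock, $u^{2q}\Psi$ is an exponential polynomial in both cases.*

*Proof.* Let $\mathfrak m$ be the maximum of $N^{-a}\varepsilon^b$ over the minimal pairs. Each coefficient of $\mathcal A$ is a finite sum of minimal monomials multiplied by convergent power series. So, after thinning, $\mathcal A(Nu,\varepsilon t)/\mathfrak m$ converges to a nonzero operator, locally uniformly in $u$ with all derivatives.

In case (a), a single pair survives. In case (b), the surviving pairs are those minimizing $a+\delta b$. Up to a monomial factor, these are the stated operators.

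Now divide (2.4) by $\mathfrak m\log^{2q}N$ in the linear clock, or (2.5) by $\mathfrak m\ge e^{-o(N)}$ in the logarithmic clock, and pass to the limit. This gives the equations in the sense of distributions. The limit of (2.5) is an equation with constant coefficients for $u^{2q}\Psi$. ∎

**Example 2.3.** For cycles, (2.3) reads $(1+1/n)^2\,\Theta G_n+2(1-\cos s)G_n=0$. The linear clock has no critical number. In the logarithmic clock, $\mathcal A=L^{-1}\theta+s^2+\cdots$, and the only critical number is $1/2$. ∎

We next show that a scale always follows a critical number.

## 3. The critical exponents

Fix a scale $\sigma_n$. For a given clock, put $\sigma(L)=\sigma_n$, where $n$ is the largest integer with $\ell(n)\le L$.

### 3.1. The order of magnitude

Let $X_n'$ be an independent copy of $X_n$. By Definition 1.3, the sequence $(X_n-X_n')/\sigma_n$ is tight, and for some $c>0$ and all large $n$,

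$$\mathbb P\big(c\sigma_n\le|X_n-X_n'|\le\sigma_n/c\big)\ge c .$$

Since $|\rho_n(s)|^2=\mathbb E\cos(s(X_n-X_n'))$, we obtain, for $s>0$ and large $n$,

$$1-|\rho_n(s)|^2\le\omega(\sigma_ns),\qquad\text{with $\omega$ nondecreasing and }\omega(0^+)=0,\tag{3.1}$$

$$1-|\rho_n(s)|^2\ge c'(\sigma_ns)^2\qquad\text{if }\sigma_ns\le c.\tag{3.2}$$

Fix a nonzero test function $\zeta_0\ge0$ supported in $(1,2)$.

**Lemma 3.1.** *Let $\varepsilon=1/\sigma(N)$ and $t_1>0$. Along any sequence $N\to\infty$, there is $t\in(0,t_1)$ such that $\langle b^2-R(\varepsilon t),\zeta_0\rangle_N$ does not tend to $0$.*

*Proof.* The mean of $1-|\rho_n(\varepsilon t)|^2$ over $t\in(0,t_1)$ is $\mathbb E(1-\sin V/V)$, where $V=\varepsilon t_1(X_n-X'_n)$. For $u\ge1$ we have $\varepsilon\sigma_n\ge1$, so this mean is bounded below by a positive constant. As $\int\beta\zeta_0>0$, the claim follows by dominated convergence. ∎

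**Proposition 3.2 (Dichotomy).** *Use the linear clock, or assume $\sigma_n=n^{o(1)}$ and use the logarithmic clock. Then either $\sigma(L)=L^{o(1)}$, or $\sigma(L)\asymp L^\delta$ for a critical $\delta$.*

*Proof.* Put $H(x)=\log\sigma(e^x)$. We apply Proposition 2.2 with $\varepsilon=1/\sigma(N)$. After thinning, one of its two cases always holds. Note that $0\le\Psi\le\beta$.

*Part 1 ($H(x+1)-H(x)$ is bounded).* Otherwise $\sigma(N/3)/\sigma(N)\to0$ along a sequence. By (3.1), $\Psi=\beta$ on $(0,1/3)$. For all sufficiently small $t$, the limit equation has no singular point in $0<u<2$. Then $\Psi$ is analytic on $(0,2)$, and so it equals $\beta$ there. This contradicts Lemma 3.1.

*Part 2 (growth occurs only near a critical line).* Call a sequence $x_m\to\infty$ *steep* if there are $\eta>0$ and $C$ such that, for each $v>0$,

$$H(x_m-v)\le H(x_m)-\eta v+C\qquad\text{for large }m.$$

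We claim that, along a subsequence, $H(x_m)-\delta x_m$ is then bounded for some critical $\delta$.

If not, take $N=\lceil e^{x_m}\rceil$, which puts us in case (a). A bounded solution of $E(\theta)\Psi=0$ on $(0,\infty)$ is a trigonometric polynomial in $\log u$. So $\beta-\Psi$ is one too. By steepness and (3.1), it tends to $0$ as $u\to0$, and hence it vanishes identically. This again contradicts Lemma 3.1.

*Part 3 (conclusion).* By Part 1, $\delta^*=\limsup H(x)/x$ is finite. Assume that $\delta^*>0$.

Suppose that $H(x)-\eta x$ is unbounded above for some $\eta>0$. Choose points $x_m$ at which it tends to infinity and is within $1$ of its supremum over $[0,x_m]$. They form a steep sequence. Part 2 then gives a critical $\delta\in(\eta,\delta^*]$ such that $H(x)-\delta x$ is bounded along a sequence tending to infinity.

For $\eta=\delta^*$ this is impossible, so $D(x):=H(x)-\delta^*x$ is bounded above. Taking $\eta$ slightly smaller than $\delta^*$ shows that $\delta^*$ is critical, and that $D$ is bounded along a sequence tending to infinity.

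Suppose that $D$ is not bounded below. For large $m$, choose $x'_m\ge m^2$ with $D(x_m')<-2m$, and let $x_m=\inf\{x>x_m':D(x)\ge-m\}$. By Part 1, $x_m-x_m'\to\infty$ and $D(x_m)=-m+O(1)$. So $(x_m)$ is steep, while $|H(x_m)-\delta x_m|\to\infty$ for every $\delta$. This contradicts Part 2. ∎

### 3.2. There is no third clock

One might expect further scales, such as powers of $\log\log n$. They do not occur.

**Lemma 3.3.** *A scale cannot satisfy $\sigma_n=(\log n)^{o(1)}$.*

*Proof.* Assume that it does, and use the logarithmic clock. Let $m$ be the least index with $a_m(\infty,s)\not\equiv0$. By (2.5), there is $C\ge1$ such that, for each test function $\zeta$ and uniformly for small $s>0$,

$$\big\langle R(s),u^{2q}\zeta^{(m)}\big\rangle_N=O(s^{-C}/N).$$

Put $M_i=\langle R(s),\zeta_0\rangle_{2^i}$. These numbers are uniformly bounded. The shift $\mathsf T:i\mapsto i+1$ amounts to replacing $\zeta_0(u)$ by $\frac12\zeta_0(u/2)$, which multiplies $\int u^e\zeta_0$ by $2^e$.

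Thus $\prod_{j<m}(\mathsf T-2^{j-2q})$ turns $\zeta_0$ into a test function orthogonal to $u^{j-2q}$ for $0\le j<m$. Such a function has the form $u^{2q}\zeta^{(m)}$. If $i_0$ is the least integer with $2^{i_0}\ge s^{-C}$, we get

$$\prod_{j<m}(\mathsf T-2^{j-2q})\,M_i=O\big(2^{-(i-i_0)/2}\big)\qquad(i\ge i_0).$$

Suppose that a bounded sequence $x_i$ is such that $(\mathsf T-\lambda)x_i$ satisfies this bound, where $0<\lambda\le\frac12$ or $\lambda\ge2$. Then $x_i$ satisfies it too, by iterating forwards or backwards respectively. Apply $\mathsf T-1$ if this factor is absent, and remove the other factors one at a time. Summing over $i$ gives

$$M_i-M_{i'}=O\big(2^{-(i'-i_0)/2}\big)\qquad(i\ge i'\ge i_0).$$

Now fix $t>0$, and take $N=2^i$, $s=t/\sigma(N)=N^{-o(1)}$, and $i'=2i_0$. For large $N$ we have $i'\le i$. Since $2^{i'}=s^{-O(1)}$, we also have $s\,\sigma(2^{i'+1})\to0$. By (3.1), $M_{i'}\to\beta\int\zeta_0$, so $M_i$ has the same limit. As $t$ is arbitrary, this contradicts Lemma 3.1. ∎

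*Proof of the restriction in Theorem 1.7(1).* Apply Proposition 3.2 in the linear clock and, if $\sigma_n=n^{o(1)}$, in the logarithmic clock. By Lemma 3.3, $\sigma_n\asymp\ell(n)^\delta$ for one of the clocks, with $\delta>0$ rational.

In the logarithmic case, take $\varepsilon=N^{-\delta}$ and $t=1$. Since $u^{2q}\Psi$ is entire and $\Psi$ is bounded, $\Psi$ is analytic at $0$. By (3.1), $\beta-\Psi=O(u)$. By (3.2), $\beta-\Psi\ge cu^{2\delta}$ for small $u$. Hence $\delta\ge1/2$. ∎

### 3.3. From the order to an equivalent

From now until the end of Section 4, assume that the scheme has a limit law, with characteristic function $\varphi$. Thus

$$\rho_n(s)=e^{i\mu_ns}\big(\varphi(\sigma_ns)+o(1)\big),\tag{3.3}$$

uniformly when $\sigma_ns$ is bounded. Put $g=|\varphi|^2$. This function is not constant near $0$.

*Proof of Theorem 1.7(2).* Use the clock in which $\sigma(L)\asymp L^\delta$, and take $\varepsilon=N^{-\delta}$. By Helly's theorem, after thinning,

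$$\sigma(Nu)/N^\delta\to S(u)=u^\delta K(u)\qquad(u>0),$$

where $S$ is nondecreasing and $K$ lies between two positive constants. By (3.3), $R(\varepsilon t)$ converges weakly to $\Psi=\beta(u)g(tS(u))$. This function satisfies (2.6) with $c=1$.

We show that $K$ is a constant belonging to a finite set which does not depend on the subsequence.

*Part 1 ($S$ is smooth).* Fix $u_0>0$. For small $t$, $\Psi$ agrees almost everywhere near $u_0$ with an analytic function. So does the bounded quotient $\Psi/\beta$. Hence $g(tS(u_0^-))=g(tS(u_0^+))$ for all small $t$. If $S$ jumped at $u_0$, iterating this identity would give $g=1$ near $0$. So $S$ is continuous.

Since $g$ is not constant near $0$, there is a test function $\zeta$, supported on small $t$, such that the smooth function $k(a)=\int g(at)\zeta(t)\,dt$ has $k'(S(u_0))\ne0$. Near $u_0$, the function $\beta\,k(S)$ is an integral of uniformly bounded solutions of a compact family of nonsingular analytic equations. It is therefore analytic, and so is the bounded function $k(S)$. Thus $S$ is smooth.

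*Part 2 (equations for $g$).* Put $\eta=uS'/S$, and call $u$ *good* if $\beta(u)\eta(u)\ne0$. Good points exist, since $S$ is not constant and the zeros of $\beta$ are isolated.

At a good point, $S$ is a local diffeomorphism. So $g$ is smooth near each $a=tS(u)$ with $p_d(a/K(u))\ne0$. Evaluating (2.6) at the fixed point $u$ and letting $t$ vary gives

$$\sum_{j=0}^dp_j\big(a/K(u)\big)\,\pi_{j,u}(a\partial_a)\,g(a)=0,\tag{3.4}$$

where $\pi_{j,u}$ is a polynomial of degree $j$ with leading coefficient $\beta(u)\eta(u)^j$.

*Part 3 (the singularities of $g$ determine $K$).* There are three cases.

(i) Suppose that $g$ fails to be analytic at some $a_0>0$, or that its continuation along some path meets a singularity $a_0\in\mathbb C\setminus\{0\}$. Then (3.4) forces $p_d(a_0/K(u))=0$ at every good point. So $K$ takes values in a fixed finite set, and is constant on each component of $\{S'\ne0\}$. At an endpoint of such a component in $(0,\infty)$, we would have $S'=\delta Ku^{\delta-1}\ne0$. Hence the component is all of $(0,\infty)$.

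(ii) Suppose that $g$ has no such singularity, and that its minimal differential equation is irregular at $0$ or at $\infty$. That equation has a formal solution with exponential part $\exp(ca^\gamma+\cdots)$, where $c\gamma\ne0$ [25]. This formal solution also solves (3.4).

Substitute it, put $\tau=a/K(u)$, and take the dominant power of $\tau$. We find that $\xi=c\gamma K(u)^\gamma\eta(u)$ is a root of a fixed nonzero polynomial, namely the dominant coefficient of $\sum_jp_j(\tau)(\xi\tau^\gamma)^j$.

The continuous function $K^\gamma\eta$ thus takes values in a fixed finite set, to which we add $0$. So it is a constant $c_1$. Integration gives $K^\gamma=c_1/\delta+c_2u^{-\gamma\delta}$. Since $K$ is bounded above and below on $(0,\infty)$, we get $c_2=0$.

(iii) Otherwise, the only singularities of $g$ are regular ones at $0$ and $\infty$. Then $g$ is a finite combination of terms $a^\alpha\log^ja$. Being bounded on $(0,\infty)$, it is a trigonometric polynomial in $\log a$. As $g(0^+)=1$, it is constant, which is excluded.

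Therefore $\sigma(N)/N^\delta$ has finitely many limit points. Its increments tend to $0$, because every limit $S$ is continuous at $1$. So it converges, and by monotonicity so does $\sigma(L)/L^\delta$. ∎

So far we have used only the modulus of $\varphi$. Its argument is tied to the unknown centring, which is the subject of the next section.

## 4. Limit laws are holonomic

After rescaling the limit, we may assume that $\sigma_n=\ell(n)^\delta$. Put $q'=0$ in the linear clock and $q'=q$ in the logarithmic clock. We study the bounded arrays

$$z_n(t)=b_n\,\rho_n(tN^{-\delta}),\qquad\text{with the notation }s=tN^{-\delta},\quad\tau=tu^\delta .$$

### 4.1. A formal splitting

The following lemma adapts the classical Hukuhara–Turrittin reduction [22, 25]. For discrete WKB expansions with distinct characteristic roots, see [8].

Let $\mathbb K$ be an algebraically closed field of characteristic $0$, and let $\mathcal K=\bigcup_p\mathbb K((h^{1/p}))$, with valuation $v(h)=1$. Let $a\mapsto a^+$ be an automorphism of $\mathcal K$ which preserves each $\mathbb K((h^{1/p}))$ and satisfies $a^+/a=1+O(h)$ for $a\ne0$.

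A *module* is a finite-dimensional $\mathcal K$-space with an additive bijection $\Phi$ such that $\Phi(ax)=a^+\Phi x$. Its matrix $A$ in a basis is defined by $\Phi e_i=\sum_jA_{ij}e_j$. A change of basis replaces $A$ by $T^+AT^{-1}$. If $B=O(1)$, we write $B(0)$ for its constant term.

**Lemma 4.1.** *A module generated by one vector $e$ is a direct sum of submodules $M_j$ with the following property. In a basis of $M_j$ starting with the component of $e$, the matrix of $\Phi$ is $\lambda_j(\mathrm{Id}+hB_j)$. Here $B_j=O(1)$, the matrix $B_j(0)$ is the sum of a diagonal and a companion matrix, and the $\lambda_j\in\mathcal K^*$ are distinct modulo $1+O(h)$.*

*Proof.* Call a module *slow* if its matrix is $\mathrm{Id}+O(h)$ in some basis.

*Part 1 (cyclic bases).* Let $e$ generate a module of dimension $d$, and put $\Delta=\Phi-1$. Write $\Delta^de=\sum_{i<d}c_i\Delta^ie$, and set

$$\nu=\min\Big(1,\ \min_i\frac{v(c_i)}{d-i}\Big),\qquad e_i=h^{-i\nu}\Delta^ie .$$

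Then $\Phi e_i=(1+O(h))(e_i+h^\nu e_{i+1})$. So the matrix of $\Phi$ in the basis $(e_i)_{i<d}$ is $\mathrm{Id}+h^\nu B$, with $B=O(1)$.

If $\nu=1$, then $B(0)$ has the form required in the lemma. If $\nu<1$, it is a companion matrix which is not nilpotent, and so $v(\Delta^mx)=m\nu+O(1)$ for some $x$. In a slow module, $v(\Delta^mx)\ge m-O(1)$ for all $x$. Hence the module is slow exactly when $\nu=1$, whichever generator is used.

*Part 2 (separating eigenvalues).* Suppose that the matrix is $\mathrm{Id}+h^\nu B$, where $0\le\nu<1$ and $B(0)$ has at least two distinct eigenvalues. We claim that the module decomposes.

A change of basis over $\mathbb K$ splits $B(0)$ into two blocks with disjoint spectra. For $m>0$ and $U$ with entries in $\mathbb K$, the change of basis $\mathrm{Id}+h^mU$ modifies $B$ by $h^m[U,B(0)]$ and terms of higher order. Since the spectra are disjoint, we can choose $U$ to remove the off-diagonal terms of order $m$. All exponents stay in a fixed set $\frac1p\mathbb Z$, so the iteration converges.

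*Part 3 (indecomposable modules).* Suppose that the module is indecomposable. Write $\Phi^de=\sum_{i<d}a_i\Phi^ie$, and replace $\Phi$ by $h^{-\kappa}\Phi$, where $\kappa=\min_iv(a_i)/(d-i)$. The new companion matrix $A$ is $O(1)$, and $A(0)$ is not nilpotent. By Part 2, $A(0)$ has a single eigenvalue $a\ne0$.

Now divide $\Phi$ by the $d$-th root of $\det A$ with constant term $a$. The determinant becomes $1+O(h)$ in every basis. Also $\Delta$ becomes nilpotent modulo terms of positive valuation, so $\nu>0$ in Part 1.

If $\nu<1$, the determinant forces $\operatorname{tr}B(0)=0$. A matrix of trace zero which is not nilpotent has two distinct eigenvalues, contrary to Part 2. So $\nu=1$. We have shown that $\lambda^{-1}\Phi$ is slow for some $\lambda\in\mathcal K^*$.

Finally, decompose the given module into indecomposable ones, and group those whose $\lambda$ agree modulo $1+O(h)$. After division by $\lambda$, each group is slow, and it is generated by the component of $e$. Part 1 provides the required basis. ∎

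### 4.2. Decomposition into modes

**Proposition 4.2.** *There are a finite set $\Sigma\subset(0,\infty)$ and a nonzero differential operator $\mathcal B$ in $\tau$, with polynomial coefficients and no singular point in $(0,\infty)\setminus\Sigma$, with the following property.*

*Let $I\subset(1/2,2)$ be a compact interval with $1$ in its interior. Call $t>0$ admissible if $tu^\delta\notin\Sigma$ for all $u\in I$. For each admissible $t$, after thinning,*

$$z_n(t)=\sum_{\psi\in\Gamma}e^{i\psi}\,w_{t,\psi}(u)+o(1)\qquad\text{uniformly on }I.\tag{4.1}$$

*The sum is finite, and each $u^{q'}w_{t,\psi}(u)$ solves $\mathcal B$ in the variable $\tau=tu^\delta$.*

*In the logarithmic clock, $\Sigma$ is empty and the solutions of $\mathcal B$ are exponential polynomials in $\tau^{1/\delta}$.*

*Proof.* We may assume that $P_0P_r\ne0$. The vector $Y_n=(y_{n+i}(s)/W_{n+i})_{0\le i<r}$ is $O(\log^qn)$. It satisfies $Y_{n+1}=AY_n$, where $A$ is an invertible companion matrix over the fraction field of $\mathcal R$. Put $h=1/n$.

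We work on a slightly larger interval than $I$. We first show that, after thinning,

$$u^{q'}z_n(t)=\sum_jC_je^{\psi_j}\big(w_j(u)+o(1)\big)+o(1),\tag{4.2}$$

where the sum is finite and the following conditions hold.

- The numbers $C_j=C_j(N)$ are positive, and the $w_j$ are nonzero solutions of $\mathcal B$.
- Each $\operatorname{Re}\psi_j$ and each $\operatorname{Re}(\psi_i-\psi_j)$ either vanishes identically, or has a $u$-derivative tending uniformly to $+\infty$ or to $-\infty$.
- Each $\operatorname{Im}\psi_j$ is a phase, and terms with the same real part have distinct phases in $\Gamma$.

*Part 1 (linear clock).* Let $\mathbb K$ be the algebraic closure of $\mathbb C(\tau)$. Substitute $s=\tau h^\delta$ in $A$, which is possible since $\delta$ is rational. The shift $n\mapsto n+1$ acts on $\mathcal K$ by

$$h^+=h/(1+h),\qquad\tau^+=\tau(1+h)^\delta,$$

and by Taylor expansion on $\mathbb K$.

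Lemma 4.1 gives a matrix $T$ with $T^+A=A'T$, where $A'$ is block diagonal with blocks $\lambda_j(\mathrm{Id}+hB_j)$. The first coordinates of the blocks of $TY_n$ add up to $y_n/W_n$. We may take each $\lambda_j$ of the form

$$\lambda=h^\kappa\exp\Big(\sum_{0\le\nu<1}r_\nu(\tau)h^\nu\Big),$$

with $e^{r_0}\in\mathbb K^*$ and $r_\nu\in\mathbb K$ for $\nu>0$.

Truncate $T$ and the $B_j$ at a high order, so that $T^+A-A'T=O(h^2)$. This preserves the identity for the first coordinates, and only finitely many algebraic functions of $\tau$ remain.

Put into $\Sigma$ their positive singularities, the zeros of the $e^{r_0}$, and the zeros of the leading coefficients in $h$ of the denominators of $A$. On each complementary interval, choose compatible branches. On such an interval, each $\operatorname{Re}r_\nu$, and each difference of two of them with the same $\nu$, is identically zero or has finitely many zeros. Add these isolated zeros to $\Sigma$.

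For admissible $t$, each block $Z_n$ of $TY_n/\log^qN$ now satisfies

$$Z_{n+1}=\lambda(\mathrm{Id}+hB)Z_n+O(N^{-2}).$$

Let $\psi(n)=\int_N^n\log\lambda\,dn$, with $s$ fixed. Since $\partial_u\psi=N\log\lambda$, these functions satisfy the last two conditions after (4.2).

Moreover, $\lambda e^{\psi(n)-\psi(n+1)}=1+hr(\tau)+o(h)$ for some $r\in\mathbb K$. So the homogeneous recurrence for $e^{-\psi}Z_n$ is an Euler scheme for

$$\theta V=\big(B(0)+r\,\mathrm{Id}\big)V.\tag{4.3}$$

Its propagators, in both directions, converge uniformly to those of (4.3).

The function $\operatorname{Re}\psi$ is monotone. Solve the recurrence for $Z_n$ starting from the end of the interval where $\operatorname{Re}\psi$ is largest. Each error is then multiplied by a bounded factor, so their total is $O(1/N)$.

If the starting vector is zero, discard the block. Otherwise normalize it and thin. The first coordinate of $Z_n$ becomes $Ce^\psi(w+o(1))+O(1/N)$, where $w$ is the first coordinate of a nonzero solution of (4.3). By the shape of $B(0)$, the first coordinate determines the others, so $w\ne0$.

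These functions $w$ satisfy a scalar equation over $\mathbb K$, and therefore one with polynomial coefficients. Let $\mathcal B$ be a common left multiple over all blocks, and add its positive singular points to $\Sigma$. Since $\log n/\log N\to1$, we obtain (4.2).

*Part 2 (logarithmic clock).* Let $\mathbb K$ be the field of convergent Puiseux series in $s$, on which the shift acts trivially. We use the formal classification of difference systems over an algebraically closed field of characteristic $0$ [21; 22, Chapter 6]. It gives $T\in GL_r(\mathcal K)$ with

$$T^+AT^{-1}=\mathcal Y(n+1)\mathcal Y(n)^{-1},\qquad\mathcal Y(n)=\operatorname{diag}(\Lambda_j(n))\,n^J.$$

Here $J$ is a constant nilpotent matrix commuting with the diagonal factor. Each $\Lambda_j$ has the form

$$n!^\kappa\,a(s)^n\exp\Big(\sum_{0<\nu<1}r_\nu(s)n^\nu\Big)\,n^{\alpha(s)},\qquad a\in\mathbb K^*,\quad r_\nu,\alpha\in\mathbb K.$$

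In our window, $n_-\le n\le n_-^4$ with $n_-=e^{N/2}$. Each nonzero element of $\mathbb K$, evaluated at $s=tN^{-\delta}$, has modulus between $N^{-C}$ and $N^C$ for some $C$. So each $|\Lambda_j|$ is monotone on the window. Also, the expansions in $h$ of $A$ and of $\mathcal Y(n+1)\mathcal Y(n)^{-1}$ hold there, with constants polynomial in $N$.

Given $m$, truncate $T$ so far that each coordinate of $Z_n=n^{-J}TY_n$ satisfies

$$Z_{n+1,j}=\frac{\Lambda_j(n+1)}{\Lambda_j(n)}Z_{n,j}+O(n^{-m}).$$

Solving from the end where $|\Lambda_j|$ is largest shows that $Z_{n,j}$ is a multiple of $\Lambda_j(n)$, up to $O(n_-^{1-m})$.

The valuation of the inverse of the truncated matrix does not depend on $m$ once $m$ is large. Take $m$ large, and expand this inverse to a sufficiently high order. Then, up to $o(1)$, $y_n/W_n$ is a linear combination of a fixed finite family of functions $\Lambda_j(n)n^e\log^in$, with $e\in\mathbb Q$. The coefficients depend on $N$.

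In each of these functions, write $n^{\alpha(s)+e}=\exp\big(N(\alpha(s)+e)u\big)$ and

$$N(\alpha(s)+e)=c(N)+\alpha_N,$$

where $c(N)$ collects the positive powers of $N$. Then $\alpha_N\to\alpha^*t^{1/\delta}$, where $\alpha^*$ is the coefficient of $s^{1/\delta}$ in $\alpha(s)$. Group the functions according to

$$\psi=\kappa\log n!+n\log a(s)+\sum_\nu r_\nu(s)n^\nu+c(N)u\pmod{2\pi in}.$$

These $\psi$ satisfy the last two conditions after (4.2).

The coefficient of $e^\psi$ solves an equation $\prod(\partial_u-\alpha_N)^r\,w=0$ of fixed order. If it is nonzero, normalize its initial data at $u=1$ and thin. It then converges uniformly to a nonzero solution of $\prod(\partial_u-\alpha^*t^{1/\delta})^r\,w=0$.

Let $\mathsf D=d/d(\tau^{1/\delta})=t^{-1/\delta}\partial_u$, and choose $p\ge1$ with $p/\delta\in\mathbb Z$. Then $\mathsf D^p$ has Laurent polynomial coefficients in $\tau$. We take for $\mathcal B$ the product of all the operators $(\mathsf D^p-\alpha^{*p})^r$, multiplied by a power of $\tau$. This gives (4.2).

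*Part 3 (only oscillating modes survive).* Put $m_j(u)=\log C_j+\operatorname{Re}\psi_j(u)$. After thinning, each $m_j$ and each $m_i-m_j$ behaves in one of two ways. Either it does not depend on $u$ and converges in $[-\infty,\infty]$, or it tends to $+\infty$ on one side of some point and to $-\infty$ on the other.

Take a compact interval avoiding these finitely many points. On it there is an index $j$ such that every $e^{m_i-m_j}$ converges uniformly to a constant. This constant is $0$ unless $\operatorname{Re}\psi_i=\operatorname{Re}\psi_j$.

If $m_j\to+\infty$ on this interval, divide (4.2) by $e^{m_j}$. The left side tends to $0$, and this contradicts Lemma 2.1, since $w_j$ is analytic and nonzero. So all $m_i$ are bounded above on every such interval.

It follows that terms with $\operatorname{Re}\psi_i\not\equiv0$ tend to $0$ uniformly on the smaller interval $I$. For the other terms, $C_i$ is bounded, and converges after thinning. This proves (4.1). ∎

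**Example 4.3.** For cycles there is one mode, $\Lambda=n^{e^{is}-1}$. With $s=t/\sqrt N$, it equals $e^{it\sqrt Nu}\,(e^{-\tau^2/2}+o(1))$. The phase carries the centring $\log n$, and the amplitude is the Gaussian characteristic function. ∎

### 4.3. Eliminating the centring

In general there are several modes, and we do not know how their coefficients depend on $t$. We use the one thing known about $e^{i\mu_ns}$: it is multiplicative in $s$.

*Proof that limit laws are holonomic, and of Theorem 1.7(3).* Fix $\tau_0\in(0,\infty)\setminus\Sigma$. Choose $I$ so short that $\tau_0u^{-\delta}$ is admissible for every $u\in I$. Write $\varphi_t(u)=\varphi(tu^\delta)$.

Choose $t_0>0$ so small that every $t\in(0,t_0]$ is admissible and $\varphi_t$ has no zero on $I$. By diagonal extraction, we may assume (2.2), and also (4.1) for all admissible $t\in\mathbb Qt_0$.

*Part 1 (identities in a group ring).* Let $\mathcal Z_t=\sum_\psi w_{t,\psi}[\psi]$, an element of the group ring $C(I)[\Gamma]$. Define $\mathcal Z_0$ in the same way from (2.2). By (3.3),

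$$z_n(t)=b_n\,e^{it\mu_nN^{-\delta}}\varphi_t(u)+o(1).$$

By Lemma 2.1, a polynomial relation which holds up to $o(1)$ between these arrays holds exactly in the group ring. So, for integers $a\ge1$ with $t$ and $at$ admissible,

$$\mathcal Z_t\overline{\mathcal Z_t}=\mathcal Z_0^2\,|\varphi_t|^2,\qquad\mathcal Z_{at}\,\mathcal Z_0^{a-1}\varphi_t^a=\mathcal Z_t^a\,\varphi_{at}.\tag{4.4}$$

The torsion subgroup of $\Gamma$ is divisible, so it has a torsion-free complement $\Gamma'$. Each character of the torsion subgroup defines a ring homomorphism $C(I)[\Gamma]\to C(I)[\Gamma']$. Choose one which does not kill $\mathcal Z_0$.

Choose also a total order on $\Gamma'$ compatible with addition. Let $w_t$ be the leading coefficient of the image of $\mathcal Z_t$, with $w_t=0$ if this image is zero. It is a linear combination of the $w_{t,\psi}$. So it is analytic, and $u^{q'}w_t$ solves $\mathcal B$ when $t>0$. By the first identity in (4.4), $w_{t_0}\ne0$.

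Leading coefficients are multiplicative in $\mathbb C[\Gamma']$. Evaluate the second identity at a point $u$ where none of the nonzero functions among $w_0,w_t,w_{at}$ vanishes, and extend by continuity. This gives

$$w_{at}\,w_0^{a-1}\varphi_t^a=w_t^a\,\varphi_{at}\qquad\text{on }I.\tag{4.5}$$

Take an open interval $I'\subset I$ on which $w_0w_{t_0}$ has no zero. On it, write $w_{t_0}=w_0e^{t_0\chi}\varphi_{t_0}$, with $\chi$ continuous.

Apply (4.5) first to the pair $(t_0/d,\ t_0)$, and then to $(t_0/d,\ at_0/d)$. It shows that $w_t$ equals $w_0e^{t\chi}\varphi_t$ times a constant root of unity, for every admissible $t\in\mathbb Qt_0$. With $w=u^{q'}w_0$, we conclude that

$$U(u,t):=w(u)\,e^{t\chi(u)}\,\varphi(tu^\delta)\qquad(u\in I')\tag{4.6}$$

solves $\mathcal B$ in the variable $\tau=tu^\delta$. By continuity, this holds for every admissible $t$.

*Part 2 (the function $\chi$).* For $t<t_0$, the function $U$ does not vanish. As it solves a nonsingular equation and is continuous in $(u,t)$, all its $u$-derivatives are continuous in $(u,t)$. The same is then true of $t\chi(u)+\log\varphi(tu^\delta)$.

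Integrate this against a nonzero nonnegative test function of $t$. The second term becomes a multiplicative convolution, which is smooth in $u$. Hence $\chi$ is smooth.

Shrink $I'$ slightly. For $\lambda$ near $1$, the function

$$U(\lambda u,\lambda^{-\delta}t)=w(\lambda u)\exp\big(t\lambda^{-\delta}\chi(\lambda u)\big)\,\varphi(tu^\delta)\tag{4.7}$$

solves $\mathcal B$ in the same variable $\tau=tu^\delta$. Applying $(\lambda\partial_\lambda)^j$ at $\lambda=1$ gives further solutions $U\pi_j$. Here $\pi_j$ is a polynomial in $t$, with coefficients smooth in $u$, of the form

$$\pi_j=t^j\chi_1^j+\text{lower powers of }t,\qquad\chi_1:=u\chi'-\delta\chi.$$

Let $d\ge1$ be the order of $\mathcal B$. The Wronskian in $u$ of $\pi_0,\dots,\pi_d$ vanishes for $0<t<t_0$, and it is a polynomial in $t$. Its coefficient of $t^{d(d+1)/2}$ is the Wronskian of $1,\chi_1,\dots,\chi_1^d$, which is a nonzero multiple of $(\chi_1')^{d(d+1)/2}$. So $\chi_1$ is constant, and $\chi=cu^\delta+c'$.

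*Part 3 (conclusion).* By (4.7), $w(\lambda u)e^{c\tau}\varphi(\tau)$ solves $\mathcal B$ for every admissible $t$ and all $\lambda$ near $1$. By (2.2), $w$ is a nonzero linear combination of powers of $u$. Varying $\lambda$ isolates one of these powers.

Take $u_0\in I'$ and $t=\tau_0u_0^{-\delta}$. We find that, for some $\alpha\in\mathbb C$,

$$\mathcal B\big[\tau^\alpha e^{c\tau}\varphi(\tau)\big]=0\qquad\text{near }\tau_0.\tag{4.8}$$

So $\varphi$ is analytic on $(0,\infty)\setminus\Sigma$. By analytic continuation, it is D-finite on each component. As $\varphi(-\tau)=\overline{\varphi(\tau)}$, Remark 1.5 shows that the limit law is holonomic.

In the logarithmic clock, $w$ is a multiple of $u^q$, so $\alpha=q/\delta$. Then (4.8) gives (1.2), with $e^{-ct}$ in place of $e^{ict}$.

By Proposition 2.2, $u^{2q}|\varphi(u^\delta)|^2$ is also an exponential polynomial. Therefore $\exp(2u^\delta\operatorname{Re}c)$ is a quotient of exponential polynomials, and so it is meromorphic of order at most $1$. Either $\operatorname{Re}c=0$, or $\delta=1$. In the latter case the factor $e^{-ct}$ can be absorbed into the sum. This proves (1.2). ∎

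*Nota bene:* The operator $\mathcal B$ is obtained by formal operations from the recurrence, $W_n$, and $\delta$. Its construction does not use $\mu_n$.

It remains to show that nothing can be removed from our two lists.

## 5. Every holonomic law and every scale occurs

We use the closure theorems of Lipshitz [20]. Arrays with D-finite multivariate generating functions are closed under sums and termwise products, under restriction by linear conditions on the indices, under interlacing, and under summation over an index of finite range.

### 5.1. A mixture of negative binomial laws

**Lemma 5.1.** *If $\nu$ is a holonomic finite measure supported in $[0,\infty)$, then $\mathcal C(w)=\int(w-t)^{-1}\nu(dt)$ is D-finite on $w<0$.*

*Proof.* Let $L\nu=0$, and let $L^*$ be the formal adjoint. For a monomial $L=\partial^jt^i$, we have

$$L_w\frac1{w-t}-L_t^*\frac1{w-t}=\partial_w^j\,\frac{w^i-t^i}{w-t},$$

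which is a polynomial. So, for large $m$,

$$\partial_w^mL\,\mathcal C(w)=\int L_t^*\,\partial_w^m\frac1{w-t}\ \nu(dt).$$

For large $m$, the function $t\mapsto\partial_w^m(w-t)^{-1}$ decays fast enough to be approximated by test functions in this integral. The integral therefore vanishes. ∎

*End of the proof of Theorem 1.6.* Let $X$ have a holonomic law, and fix a rational number $\delta=e/d\in(0,1)$. Choose $M_n\in\{0,\dots,n\}$, independently of $X$, with probabilities proportional to

$$\pi_{n,m}=\binom nm^{e}\Big/\,m!^{\,d-e}.$$

The ratio $\pi_{n,m+1}/\pi_{n,m}$ is $(n-m)^e/(m+1)^d$. For each $\eta>0$, the weights thus decrease geometrically as $m$ moves away from $[(1-\eta)n^\delta,(1+\eta)n^\delta]$. Hence $M_n/n^\delta\to1$ in probability.

Given $X$ and $M_n$, let $J_n$ be a sum of $M_n+1$ independent geometric variables on $\{0,1,\dots\}$ with mean $|X|$. By the law of large numbers, $J_n/n^\delta\to|X|$ in probability.

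Let $X_n$ have the law of $n+\operatorname{sgn}(X)J_n$, conditioned on $J_n\le n$. The conditioning event has probability tending to $1$. So $(X_n-n)/n^\delta\to X$ in distribution.

To check D-finiteness, let $\nu_+$ and $\nu_-$ be the laws of $|X|$ restricted to the events $X\ge0$ and $X<0$. They are holonomic by Remark 1.5. Put

$$c^\pm_{m,j}=\binom{m+j}j\int\frac{t^j}{(1+t)^{m+j+1}}\,\nu_\pm(dt),$$

and $c^\pm_{m,j}=0$ for $j<0$. Then

$$\sum_{m,j}c^\pm_{m,j}z^mx^j=\int\frac{\nu_\pm(dt)}{1-z+t(1-x)}=\frac{-1}{1-x}\ \mathcal C_\pm\Big(-\frac{1-z}{1-x}\Big).$$

By Lemma 5.1, this series is D-finite in both variables. The law of $X_n$ is given by the weights

$$a_{n,k}=\sum_{m=0}^n\pi_{n,m}\big(c^+_{m,k-n}+c^-_{m,n-k}\big),\qquad0\le k\le2n.$$

Their generating function is D-finite by the closure theorems. ∎

### 5.2. The remaining scales

*End of the proof of Theorem 1.7(1).* We have just obtained $n^\delta$ for $\delta<1$. The scale $n$ comes from $f_n=1+x+\dots+x^n$. The scale $\log n$ comes from $f_n=1+\binom{x+n-1}n$, for which $X_n/\log n$ tends to a Bernoulli law.

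For $\delta\ne1$, put $\alpha=1/\delta$ and consider the algebraic probability generating function

$$G(x)=\begin{cases}1-(1-x)^\alpha&\text{if }0<\alpha<1,\\ x+(1-x)^\alpha/\alpha&\text{if }1<\alpha\le2.\end{cases}$$

As $s\to0^+$, we have $G(e^{is})=1+i\mu s-(c+o(1))s^\alpha$, with $\mu\in\{0,1\}$ and $\operatorname{Re}c>0$.

So $f_n=G^n$ has a stable limit law at scale $n^\delta$, which covers $\delta>1$. Likewise,

$$f_n(x)=\prod_{m=1}^n\Big(1+\frac{G(x)-1}m\Big)$$

has a stable limit law at scale $(\log n)^\delta$. Indeed, $\log\rho_n(s)=(G(e^{is})-1)\log n+o(1)$ as $s\to0$, uniformly in $n$.

In both cases, the ratios $f_{n+j}/f_n$ lie in $\mathbb C(n,x)[G]$, which has finite dimension over $\mathbb C(n,x)$. Hence (1.1) holds. ∎

We now apply the classification to some familiar models.

## 6. Applications

### 6.1. Limit laws as obstructions

A limit theorem can now be used to prove that no D-finite equation exists.

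**Corollary 6.1.** *The GUE Tracy–Widom law, the Gumbel law, and the Dickman law of the longest cycle are not limit laws of any D-finite scheme. No such scheme has scale $\sqrt{n\log n}$, $\sqrt{\log\log n}$, or $n^\delta$ with $\delta$ irrational.*

*Proof.* The second assertion is part of Theorem 1.7. For the first, we check that the three laws are not holonomic.

The Dickman law has a distribution function which is not analytic at any point $1/k$. The Gumbel density $\exp(-t-e^{-t})$ is entire of infinite order, whereas entire D-finite functions have finite order.

The Tracy–Widom distribution function satisfies $(\log F_2)''=-w^2$, where $w$ is a nonzero solution of $w''=tw+2w^3$ [23]. By the irreducibility theorem for this Painlevé equation [24], no nonzero solution can be reached from rational functions by field operations, differentiation, algebraic equations, and linear differential equations. So $F_2$ is not D-finite on any interval. ∎

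For instance, the urn with replacement matrix $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ has Gaussian fluctuations of order $\sqrt{n\log n}$ [14]. Its history generating function is therefore not D-finite in $z$.

### 6.2. Periodic Pólya urns

Banderier, Marchal, and Wallner conjectured from experiments that the histories of Young–Pólya urns are always D-finite [4, Section 2.2]. We verify this, so that their limit laws are instances of Theorem 1.6. Formula (6.1) below is an inverted form of Kuba's formula for the rising factorial moments [18]; for period one, compare [9].

**Proposition 6.2.** *The periodic urn with replacement matrices $\left(\begin{smallmatrix}1&\ell_j\\0&1+\ell_j\end{smallmatrix}\right)$, where $\ell_1,\dots,\ell_p$ are nonnegative integers, has a history generating function which is D-finite in both variables.*

*Proof.* Let $T_n$ be the total number of balls at time $n$, and let $b_0\ge1$ be the initial number of black balls. Let $h_{n,k}$ count the histories of length $n$ with $k$ black draws. Then

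$$h_{n+1,k}=(T_n-b_0-k)\,h_{n,k}+(b_0+k-1)\,h_{n,k-1}.$$

Induction on $n$, using $(k-j)\binom kj=k\binom{k-1}j$, gives

$$h_{n,k}=\binom{b_0+k-1}k\sum_{j=0}^k(-1)^j\binom kj\prod_{m<n}(T_m-b_0-j).\tag{6.1}$$

We have $T_{m+p}=T_m+d$, with $d=p+\sum\ell_j$. Fix the residues of $n$ modulo $p$ and of $j$ modulo $d$, and call the quotients $n'$ and $j'$. The product in (6.1) is then a polynomial in $(n',j')$, times $d^{pn'}$, times $p$ rising factorials of the form $(c-j')^{\overline{n'}}$. Since

$$\sum_{n',j'}(c-j')^{\overline{n'}}\,\frac{z^{n'}}{n'!}\,y^{j'}=\frac{(1-z)^{-c}}{1-y(1-z)}$$

is D-finite, the closure theorems apply to (6.1). ∎

## 7. Conclusion and further work

We have shown that D-finiteness in the size variable survives the passage to the limit, where it becomes a differential equation for the distribution itself. This is the only constraint on the limit law, and the critical exponent is always rational. Several questions remain open.

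- **Convergence.** For polynomial $f_n$, can one decide from the recurrence and its initial values whether a limit law exists? If one only assumes tightness, are the subsequential limits holonomic?
- **Integer weights.** Our converse uses real weights, as it must, since there are uncountably many holonomic laws. Which laws arise when the $f_n$ are polynomials with integer coefficients?
- **The logarithmic clock.** We have not shown that every characteristic function of the form (1.2) occurs at a logarithmic scale.
- **Several parameters.** It is natural to expect that joint limit laws, such as those of urns with more colours or of the multivariate schemes of [13], are holonomic distributions in several variables when $F$ is D-finite in all its variables. It is less clear what survives when there is only an equation in $z$.
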